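\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Div}{\operatorname{div}}

\title[Grain boundary motion]{On the motion of Read--Shockley grain boundaries: from dislocation dynamics to grain rotation}
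\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Read and Shockley described a small angle grain boundary as a row of dislocations, so that its motion should follow from theirs. We derive the law of motion of closed grain boundaries of arbitrary shape from the Peach--Koehler dynamics of edge dislocations, as their number tends to infinity. The interaction is not regularised, and we allow anisotropic elasticity, glide and climb, and an applied stress. The limit is not motion by curvature. Each grain keeps its shape and rotates so that misorientation times size is constant, as predicted by Cahn and Taylor. Positions and sizes follow the gradient flow of the Read--Shockley energy plus an elastic potential. The main assumption is that nearby Burgers vectors differ by less than a fixed fraction of their length.
\end{abstract}

\maketitle

\tableofcontents

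\section{Introduction}

In \cite{FGS} Fortuna, Garroni and Spadaro, building on the work of Lauteri and Luckhaus \cite{LL}, show that the energy of a planar crystal with dislocations $\Gamma$-converges, as the lattice spacing $\eps$ tends to zero, to a surface tension carried by the boundaries between grains. For a small misorientation $\theta$ this tension is of order $\theta|\log\theta|$, as Read and Shockley \cite{RS} found for a row of edge dislocations at distance $\eps/\theta$ from each other. Related static results are in \cite{FPP,GT,ST}.

The main use of a surface tension is to predict how grains evolve. The dislocation picture was meant to explain this as well: Read and Shockley deduced from it that a tilt boundary moves under a shear stress. In this paper we ask which motion of the boundaries results from the motion of the individual dislocations.

\medskip

The classical answer is the law of Mullins \cite{Mullins}, in which orientations are fixed and boundaries move by curvature. It conflicts with the conservation of dislocations. By Frank's formula a boundary of length $\ell$ contains about $\theta\ell/\eps$ of them, so if none is lost, $\theta$ must increase when a grain shrinks. Two predictions have come from this observation.
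\begin{itemize}
\item[1.] A shrinking circular grain \emph{rotates}, with $\theta R$ constant. This was seen in molecular dynamics by Srinivasan and Cahn \cite{SC}, and it is the basis of the theory of coupled motion of Cahn and Taylor \cite{CT}.
\item[2.] A non-circular grain \emph{keeps its shape}. Taylor and Cahn \cite{TC} obtained this from a phenomenological model. Zhang and Xiang \cite{ZX1,ZX2}, whose work is the closest to ours, obtained it from the continuum approximation of the dislocation forces in \cite{ZhuX}, and confirmed it by simulating the discrete dynamics.
\end{itemize}

As far as we know, neither prediction has been proved from dislocation dynamics, and the same is true of any other law of motion for curved grain boundaries. The known many-particle limits concern dislocations on a line \cite{FIM}, straight rigid walls \cite{vMM}, or mean-field descriptions in the plane \cite{MPS,GvMPS}. At the mean-field level a polycrystal is free of stress and does not move. The forces on each of the $N\sim1/\eps$ dislocations cancel to leading order, and the boundary is driven by a remainder which is $N$ times smaller. One therefore has to follow a singular particle system, with attracting and repelling pairs, for a time $N$ times longer than the mean-field one.

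\medskip

We do this for any finite family of disjoint, possibly nested, closed boundaries. The results are the following (see Theorem \ref{t.main} and Corollary \ref{c.main}).
\begin{itemize}
\item[1.] Closed walls of dislocations are \emph{stable}. The dislocations are free to move in the plane, but they stay in single file and in their initial order.
\item[2.] As $\eps\to0$ the dynamics \emph{converges} to a gradient flow in which each grain can only translate and dilate, its misorientation being inversely proportional to its size. The energy is the Read--Shockley energy plus the elastic potential of the crystal cut open along the boundaries.
\item[3.] Without applied stress \emph{both predictions above hold}, with an explicit rate. In particular a non-convex grain never becomes convex, in contrast with motion by curvature \cite{Grayson}.
\item[4.] Under a uniform stress a grain of size $R$ \emph{grows} if the stress exceeds a threshold of order $\sqrt{\eps\theta/R}$, and shrinks if the stress is below it.
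\end{itemize}

There are three restrictions. Elasticity is linear, as in \cite{RS}. Triple junctions are not treated. Finally, nearby Burgers vectors along a wall must differ by at most a small constant, which depends on the material but not on $\eps$, the grains, the stress or the time. Every family of $C^1$ boundaries can be built under this condition from a fixed finite set of vectors of any Bravais lattice (Remark \ref{r.examples}). These are not the shortest lattice vectors, however. For the shortest vectors we prove only a conditional result: a single unstressed grain obeys the same law as long as its dislocations stay in single file (Proposition \ref{p.general}).

\medskip

The proof rests on two facts about the interaction. The energy of two nearby dislocations of a wall is a convex function of their relative position, for every elasticity tensor. Moreover, the second variation of the energy of a system of walls is itself an elastic energy, and it vanishes only on translations and dilations. The resulting nonlocal stiffness of a straight wall is known in the physics literature \cite{MMZZ}. We separate slow and fast variables as in the theory of slow motion of gradient flows (see \cite{OR}), and we control the fast ones by a H\"older estimate proved with Simon's scaling method \cite{Simon}.

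\section{Setting and main result}

\subsection{Parameters and equation of motion}
We write $v^\perp=(-v_2,v_1)$. The symbol $D^p\phi(z)[v_1,\dots,v_h]$ denotes the $p$-th derivative of $\phi$ contracted with $h\le p$ vectors. Let $\C$ be a symmetric positive definite elasticity tensor on symmetric $2\times2$ matrices. Set $P(\xi):=\C^{-1}(\xi^\perp\otimes\xi^\perp):(\xi^\perp\otimes\xi^\perp)$ and
\[
G(z):=\frac1{8\pi^2}\int_{\mathbb S^1}\frac{(z\cdot\xi)^2\log|z\cdot\xi|}{P(\xi)}\,d\Ha^1(\xi),\qquad
K:=\frac1{4\pi^2}\int_{\mathbb S^1}\frac{\xi\otimes\xi}{P(\xi)}\,d\Ha^1(\xi).
\]
Then $P(D)G=\delta_0$ (see \cite{John}), so $G$ is the fundamental solution for the Airy stress function. It is even, of class $C^1$, and smooth away from the origin. The matrix $K$ is positive definite, and $D^2G(\rho z)=D^2G(z)+K\log\rho$ for $\rho>0$. Hence $D^pG$ is homogeneous of degree $2-p$ for $p\geq3$. Differentiating in $\rho$ gives
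\begin{equation}\label{e.euler}
D^3G(z)[z]=K,\qquad D^4G(z)[z,z]=-K .
\end{equation}
For an isotropic material with shear modulus $\mu_0$ and Poisson ratio $\nu_0$ one has $K=k_0\,\mathrm{Id}$, where $k_0=\mu_0/(2\pi(1-\nu_0))$.

Consider an edge dislocation at $y$ with Burgers vector $\eps b$, and put $\tau:=b^\perp$. It produces the stress $\cof D^2\phi$ with $\phi=-\eps\nabla G(\cdot-y)\cdot\tau$. In a stress field $\cof D^2\psi$ it feels the Peach--Koehler force $-\eps D^2\psi(y)\tau$. We fix $\chi\in C^\infty(\R^2)$ and apply the stress $\sqrt\eps\,\cof D^2\chi$. Its energy density has order $\eps$, which is the order of the energy of grain boundaries in \cite{FGS}. With a linear drag law, and a factor $\eps^2$ absorbed in the unit of time, dislocations $x_i$ with Burgers vectors $\eps b_i$ move according to
\begin{equation}\label{e.ode}
B_i\dot x_i=\sum_{j\ne i}f_{ij}(x_i-x_j)-\frac1{\sqrt\eps}D^2\chi(x_i)\tau_i,\qquad f_{ij}(z):=D^3G(z)[\tau_i,\tau_j].
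\end{equation}
We assume that $\frac12\le|b_i|\le2$ and $B_i=B(b_i)$, where $B$ is a fixed Lipschitz map from this annulus to the symmetric positive definite matrices. In the usual example $B(b)$ has the eigenvalue $B_g$ in the glide direction $b$ and $B_c$ in the climb direction $b^\perp$.

\subsection{Closed walls of dislocations}
We let $\eps\to0$ along a sequence, and often omit it from the notation. The dislocations form $n$ \emph{walls}, with $n$ fixed. The $k$-th wall is indexed by its own copy $Z_k$ of $\Z/N_k\Z$, with cyclic distance $|i-j|$, and satisfies $\sum_{i\in Z_k}\tau_i=0$. Thus there is a closed polygon with vertices $p_i$ and midpoints $m_i$,
\[
p_{i+1}-p_i=\eps\tau_i,\qquad m_i:=\tfrac12(p_i+p_{i+1}),
\]
which we translate so that $\sum_{i\in Z_k}B_im_i=0$.

We suppose that $\eps N_k\to\ell_k\in(0,\infty)$. Let $\T_k:=\R/\ell_k\Z$ and let $\T$ be the disjoint union of these circles. Dividing $\T_k$ into $N_k$ equal arcs, we identify sequences with step functions on $\T$. Our assumptions on the walls, for a given $\alpha>0$, are:
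\begin{itemize}
\item[(H1)] $(m_i)$ converges uniformly to a map $\gamma:\T\to\R^2$ which is injective on each $\T_k$, $(B_i)$ converges weakly$^*$ to some $\bar B$, and $\kappa_k^\eps:=\eps\sum_{i\in Z_k}\tau_i\cdot K\tau_i\to\kappa_k$;
\item[(H2)] there is $r>0$ such that $|\tau_i-\tau_j|\le\alpha$ whenever $i,j\in Z_k$ and $\eps|i-j|\le r$.
\end{itemize}
Apart from the injectivity, (H1) always holds along a subsequence. The map $\gamma$ is Lipschitz, and $(\tau_i)$ converges weakly$^*$ to $\gamma'$.

For $q=(c_k,\lambda_k)_{k\le n}\in(\R^2\times(0,\infty))^n$ we put
\[
X_q:=c_k+\lambda_k\gamma\quad\text{on }\T_k,\qquad \Gamma_k(q):=X_q(\T_k).
\]
Let $\mathcal O$ be the open set of those $q$ for which the Jordan curves $\Gamma_k(q)$ are disjoint. Each $q\in\mathcal O$ describes a polycrystal. Indeed, let $E_k$ be the region enclosed by $\Gamma_k(q)$. If $(x_i)\to X_q$ uniformly, then
\begin{equation}\label{e.frank}
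\eps\sum_i b_i\delta_{x_i}\overset{*}{\rightharpoonup}-D\Big(\sum_k\theta_k\mathbf 1_{E_k}\Big),\qquad \theta_k:=\pm\frac1{\lambda_k},
\end{equation}
with the plus sign if $\Gamma_k$ is oriented anticlockwise. The limit is the curl of the field of infinitesimal rotations with angle $\sum_k\theta_k\mathbf 1_{E_k}$. This is Frank's formula, and $\theta_k$ is the misorientation across $\Gamma_k$.

The initial positions may be any small perturbation of such a configuration:
\begin{itemize}
\item[(H3)] for some $q^0\in\mathcal O$ and all $i,j\in Z_k$,
\[
x_i(0)=c_k^0+\lambda_k^0(m_i+\eps v_i),\qquad |v_i|\le\eps^{-1/2},\qquad |v_i-v_j|\le\alpha|i-j|^{1/2}.
\]
\end{itemize}

\begin{remark}\label{r.examples}
Let $\alpha\in(0,1)$. Arbitrary disjoint $C^1$ Jordan curves $\Gamma_k$ and misorientations $\theta_k\neq0$ can be realised in any Bravais lattice $\mathbb L$. Fix $a>0$ so that $a\mathbb L$ has covering radius $\alpha/5$. Let $\ell_k$ be the length of $|\theta_k|\Gamma_k$, and take $\lfloor\ell_k/\eps\rfloor$ equally spaced points on this curve, ordered according to the sign of $\theta_k$. Round them to the lattice $\eps a\mathbb L^\perp$ and use them as vertices. Each $\tau_i$ then differs from the unit tangent by at most $2\alpha/5+o(1)$. So (H2) holds, (H1) holds along a subsequence, and all $b_i$ belong to a finite subset of $a\mathbb L$ which does not depend on $\eps$ or on the curves.
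\end{remark}

\subsection{The limiting energy}
Let $\dot H^2$ be the space of functions with $D^2\phi\in L^2(\R^2)$, modulo affine functions, with the scalar product
\[
(\phi,\psi):=\int_{\R^2}\C^{-1}\cof D^2\phi:\cof D^2\psi\,dx .
\]
For $q\in\mathcal O$ we define the {\bf elastic potential}
\begin{equation}\label{e.W}
\W(q):=-\min\Big\{\tfrac12(\phi,\phi):\ \phi\in\dot H^2,\ \nabla(\chi+\phi)\text{ is constant on each }\Gamma_k(q)\Big\}.
\end{equation}
The constraint is meant in the sense of traces, and says that the total stress exerts no traction on the boundaries. The {\bf total energy} and the {\bf drag coefficients} are
\begin{equation}\label{e.F}
\F(q):=\sum_k\frac{\kappa_k}2\log\lambda_k+\W(q),\qquad M_k:=\int_{\T_k}\bar B\,ds,\qquad J_k:=\int_{\T_k}\gamma\cdot\bar B\gamma\,ds .
\end{equation}

\begin{remark}
The sum in $\F$ is the Read--Shockley energy. For instance, suppose that the material is isotropic and that $(\tau_i)$ converges uniformly to the unit tangent. Then $\kappa_k=k_0|\theta_k|\Ha^1(\Gamma_k)$ and
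\[
\frac{\kappa_k}2\log\lambda_k=\frac{\mu_0}{4\pi(1-\nu_0)}\int_{\Gamma_k}|\theta_k|\log\frac1{|\theta_k|}\,d\Ha^1 .
\]
The other term of the Read--Shockley formula is linear in $|\theta_k|$. Its integral is constant on $\mathcal O$, which is why the core energy plays no role here.
\end{remark}

\subsection{Main results}

\begin{theorem}\label{t.main}
There is $\alpha_0>0$, depending only on $\C$ and $B$, such that the following holds if {\rm(H1)--(H3)} are satisfied with $\alpha\le\alpha_0$. The function $\F$ is smooth on $\mathcal O$. Let $q:[0,T_*)\to\mathcal O$ be the maximal solution of
\begin{equation}\label{e.limit}
M_k\dot c_k=-\partial_{c_k}\F(q),\qquad J_k\dot\lambda_k=-\partial_{\lambda_k}\F(q),\qquad q(0)=q^0,
\end{equation}
and let $T<T_*$. For small $\eps$ the solution of \eqref{e.ode} exists on $[0,T]$ and has no collisions. Moreover there are curves $q^\eps=(c_k^\eps,\lambda_k^\eps)_k$ converging to $q$ uniformly on $[0,T]$, and a constant $C$, such that for $i\in Z_k$
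\begin{equation}\label{e.conclusion}
|x_i-c_k^\eps-\lambda_k^\eps m_i|\le C\sqrt\eps,\qquad
|x_{i+1}-x_i-\lambda_k^\eps(m_{i+1}-m_i)|\le\frac{\eps\lambda_k^\eps}{100}\qquad\text{on }[0,T].
\end{equation}
In particular \eqref{e.frank} holds at every time $t<T_*$, with $q=q(t)$.
\end{theorem}

\begin{corollary}\label{c.main}
Under the assumptions of Theorem \ref{t.main}:
\begin{itemize}
\item[i)] If $\chi=0$, each boundary shrinks homothetically about the fixed point $c_k^0$, with
\begin{equation}\label{e.CT}
\lambda_k(t)^2=(\lambda_k^0)^2-\frac{\kappa_k}{J_k}\,t,\qquad \theta_k(t)\,\Ha^1(\Gamma_k(t))=\text{constant},
\end{equation}
until a grain vanishes or two boundaries touch.
\item[ii)] If $n=1$ and $D^2\chi$ is a nonzero constant, then $\W(c,\lambda)=-w\lambda^2$ with $w>0$, the point $c$ is fixed, and
\[
\lambda(t)^2=\frac\kappa{4w}+\Big((\lambda^0)^2-\frac\kappa{4w}\Big)e^{4wt/J}.
\]
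The grain grows for all time if $|\W(q^0)|>\kappa/4$, and vanishes in finite time if $|\W(q^0)|<\kappa/4$.
\end{itemize}
\end{corollary}

For a disc in an isotropic material, with unit Burgers vectors normal to the boundary, \eqref{e.CT} reads $R^2=R_0^2-k_0t/B_g$ and $\theta R=\theta_0R_0$. This is the Cahn--Taylor law. In ii), for a grain of given shape and size $R$, the quantity $|\W|$ has order $|D^2\chi|^2R^2$ and $\kappa$ has order $|\theta|R$. This gives the threshold stress stated in the introduction.

The last result does not assume (H2).

\begin{proposition}\label{p.general}
Let $n=1$ and $\chi=0$. Assume {\rm(H1)} and that $(x_i(0))\to X_{q^0}$ uniformly. Suppose that the solutions of \eqref{e.ode} exist on $[0,T]$ and that, for some $C$ independent of $\eps$,
\begin{equation}\label{e.file}
C^{-1}\eps|i-j|\le|x_i(t)-x_j(t)|\le C\eps|i-j|\qquad\text{for all }i,j\text{ and }t\le T.
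\end{equation}
Then $(x_i(t))\to c^0+\lambda(t)\gamma$ uniformly on $\T\times[0,T]$, with $\lambda(t)>0$ given by \eqref{e.CT}.
\end{proposition}

\subsection{Scheme of the proof and structure of the paper}
In Section \ref{s.walls} we write a configuration as a homothetic copy of the polygons plus a fluctuation $\sqrt\eps\,U$, and expand the forces. Section \ref{s.linear} studies the limiting quadratic energy of the fluctuation and relates it to $\W$. In Section \ref{s.stability} we bound $U$, first in $L^2$ and then down to the distance between neighbours. In Section \ref{s.convergence} we identify the limit of $U$ and pass to the limit in two exact balance laws. The H\"older estimate is proved in the appendix.

\section{Forces in a wall}\label{s.walls}

Until the end of the proof of Theorem \ref{t.main} we assume (H1)--(H3) with $\alpha\le\eta\le1/100$. The constant $\eta$ is fixed after Lemma \ref{l.convex}. We also fix $T>0$ and a compact set $\K\subset\mathcal O$ with $q^0$ in its interior. Constants $C_0$ depend only on $\C$ and $B$. Constants $C,c>0$ may depend on all the data except $\eps$. We always take $\eps$ small enough.

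Decreasing $r$, we suppose that $r<\min_k\ell_k/10$, and we set $L:=\lfloor r/\eps\rfloor$. A pair $i\ne j$ is \emph{near} if $i,j$ belong to the same wall and $|i-j|\le L$. Otherwise it is \emph{far}. For a sequence of vectors we write $w_{ij}:=w_i-w_j$. Sequences on $Z_k$ are also regarded as periodic sequences on $\Z$.

\subsection{Regular configurations}
Let $\M^\eps$ be the linear space of the sequences equal to $c_k+\lambda_km_i$ on $Z_k$, with $c_k\in\R^2$ and $\lambda_k\in\R$. We use the scalar product $\langle U,\Phi\rangle:=\eps\sum_iU_i\cdot B_i\Phi_i$ to write every configuration as
\begin{equation}\label{e.split}
x=\bar x+\sqrt\eps\,U,\qquad \bar x\in\M^\eps,\quad U\perp\M^\eps .
\end{equation}
We call $q^\eps$ the coordinates of $\bar x$. In this section and in Section \ref{s.stability} its components are written $c_k,\lambda_k$. If $\lambda_k>0$ we put $u_i:=U_i/(\sqrt\eps\lambda_k)$ for $i\in Z_k$, so that $x_i=c_k+\lambda_k(m_i+\eps u_i)$.

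\begin{definition}
A configuration is \emph{regular} if $q^\eps\in\K$, $\|U\|_\infty\le\eps^{-1/4}$ and $|u_{i+1}-u_i|\le\eta$ for all $i$.
\end{definition}

\begin{lemma}\label{l.convex}
A regular configuration has no collisions, and
\[
f_{ij}(x_{ij})=f_{ij}(\bar x_{ij})-\sqrt\eps\,H_{ij}U_{ij},\qquad
H_{ij}:=-\int_0^1D^4G(\bar x_{ij}+\vartheta\sqrt\eps\,U_{ij})[\tau_i,\tau_j]\,d\vartheta .
\]
The matrices $H_{ij}=H_{ji}$ are symmetric. For far pairs $|H_{ij}|\le C$. For near pairs in $Z_k$,
\begin{equation}\label{e.near}
A_{ij}:=(\eps\lambda_k|i-j|)^2H_{ij}\qquad\text{satisfies}\qquad|A_{ij}-K|\le C_0\eta .
\end{equation}
\end{lemma}

\begin{proof}
For far pairs $|\bar x_{ij}|\ge c$, by (H1) and the compactness of $\K$, while $\sqrt\eps|U_{ij}|\le2\eps^{1/4}$. For a near pair with $i>j$ we have $m_{ij}/\eps=\frac12\tau_j+\tau_{j+1}+\dots+\tau_{i-1}+\frac12\tau_i$. Hence
\[
\Big|\frac{\bar x_{ij}+\vartheta\sqrt\eps\,U_{ij}}{\eps\lambda_k(i-j)}-\tau_i\Big|\le\alpha+\eta\le2\eta .
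\]
In both cases the argument of $D^4G$ does not vanish, and the expansion follows. The bound \eqref{e.near} follows by homogeneity, since $|\tau_j-\tau_i|\le\eta$ and $-D^4G(\tau_i)[\tau_i,\tau_i]=K$ by \eqref{e.euler}.
\end{proof}

We now fix $\eta$, depending only on $\C$ and $B$. We take it so small that near pairs satisfy $A_{ij}\ge K/2$, $|A_{ij}-K|\le\delta_0$ and $|B_i-B_j|\le\delta_0$. Here $\delta_0$ is the smaller of the constants given by Lemma \ref{l.holder} for $\beta=\frac12$ and $\beta=\frac34$.

\subsection{The residual force}
The integral of a gradient along a closed polygon is zero. So if $\phi$ is of class $C^3$ in a fixed neighbourhood of the $k$-th wall, the midpoint rule gives
\begin{equation}\label{e.mid}
\Big|\sum_{i\in Z_k}\nabla\phi(\bar x_i)\cdot\tau_i\Big|\le C\eps\|\phi\|_{C^3}.
\end{equation}
If moreover $\|U\|_\infty\le C$, a Taylor expansion yields
\begin{equation}\label{e.mid2}
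\sqrt\eps\sum_{i\in Z_k}\nabla\phi(x_i)\cdot\tau_i=\eps\sum_{i\in Z_k}D^2\phi(\bar x_i)[\tau_i,U_i]+O(\sqrt\eps\,\|\phi\|_{C^3}).
\end{equation}
For the singular kernel the same cancellation leaves the discrete derivative of a bounded line tension $g$.

\begin{lemma}\label{l.residual}
There are vectors $g_i$, depending only on the polygons, with $|g_i|\le C_0$ and $|g_i-g_j|\le C_0\alpha$ for near pairs, such that for $q^\eps\in\K$ and $i\in Z_k$
\[
\sum_{j\ne i}f_{ij}(\bar x_{ij})=\frac{g_i-g_{i-1}}{\eps\lambda_k}+O(\eps).
\]
\end{lemma}

\begin{proof}
The other walls contribute $O(\eps)$, by \eqref{e.mid} applied to the components of $D^2G(\bar x_i-\cdot)\tau_i$. The wall $Z_k$ contributes $(\eps\lambda_k)^{-1}\sum_jf_{ij}(z_{ij})$, where $z_i:=m_i/\eps$. Put $y_i:=p_i/\eps$ and
\[
S_{ij}:=\nabla G(y_{i+1}-y_j)+\nabla G(y_i-y_{j+1})-\nabla G(y_{i+1}-y_{j+1})-\nabla G(y_i-y_j).
\]
Since $\nabla G$ is odd, $S_{ji}=-S_{ij}$ and $S_{ii}=0$. The sum $\sum_{j\in Z_k}S_{ij}$ telescopes to zero. Therefore
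\[
\sum_{j\in Z_k\setminus\{i\}}f_{ij}(z_{ij})=\sum_{j\in Z_k\setminus\{i\}}R_{ij},\qquad R_{ij}:=f_{ij}(z_{ij})-S_{ij}=-R_{ji}.
\]
For $|i-j|\ge2$, the vector $S_{ij}$ is the integral of $f_{ij}(z_{ij}+\zeta)$, with $\zeta=s\tau_i-s'\tau_j$, over $(s,s')\in Q:=(-\frac12,\frac12)^2$. As $\zeta$ has zero mean,
\begin{equation}\label{e.R}
R_{ij}=-\int_Q\int_0^1(1-\vartheta)D^5G(z_{ij}+\vartheta\zeta)[\tau_i,\tau_j,\zeta,\zeta]\,d\vartheta\,ds\,ds'.
\end{equation}
Thus $|R_{ij}|\le C\eps^3$ for far pairs, and these contribute $O(\eps)$ to the force. For near pairs $|R_{ij}|\le C_0|i-j|^{-3}$. This includes the case $|i-j|=1$, in which $R_{ij}$ is a smooth function of $(\tau_i,\tau_j)$. Define
\[
g_l:=\sum_{i\le l<j,\ j-i\le L}R_{ij}.
\]
There are $d$ terms with $j-i=d$, so $|g_l|\le C_0$. By antisymmetry, $g_l-g_{l-1}=\sum_{0<|j-l|\le L}R_{lj}$.

Finally fix $l_0$, and let $R^0_{ij}$ be the same quantities for the straight chain in which every edge equals $\tau_{l_0}$. They depend only on $i-j$. If $|l-l_0|\le L$, all edges entering $g_l$ are within $2\alpha$ of $\tau_{l_0}$. By \eqref{e.R} and homogeneity, or by smoothness when $|i-j|=1$, we get $|R_{ij}-R^0_{ij}|\le C_0\alpha|i-j|^{-3}$. So all these $g_l$ are within $C_0\alpha$ of the same vector.
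\end{proof}

\section{The linearised problem}\label{s.linear}

For $q\in\mathcal O$ and $s\ne s'$ in $\T$ let
\[
H_q(s,s'):=-D^4G(X_q(s)-X_q(s'))[\gamma'(s),\gamma'(s')].
\]
The step functions $\tau_i\otimes\tau_j$ converge weakly$^*$ to $\gamma'(s)\otimes\gamma'(s')$ on $\T^2$. Hence, along regular configurations with $q^\eps\to q$,
\begin{equation}\label{e.weakH}
(H_{ij})\overset{*}{\rightharpoonup}H_q\qquad\text{on sets at positive distance from the diagonal.}
\end{equation}
In particular $K/2\le\lambda_k^2|s-s'|^2H_q\le C_0$ for almost all $s,s'\in\T_k$ with $|s-s'|<r$, and $H_q$ is bounded elsewhere. Thus
\[
a_q(U,\Phi):=\frac12\iint_{\T^2}H_q(s,s')\big(U(s)-U(s')\big)\cdot\big(\Phi(s)-\Phi(s')\big)\,ds\,ds'
\]
is a bounded form on $H^{1/2}=H^{1/2}(\T;\R^2)$, and
\begin{equation}\label{e.garding}
a_q(U,U)\ge c\|U\|_{H^{1/2}}^2-C\|U\|_{L^2}^2 .
\end{equation}
Let $\M$ be the space of maps equal to $c_k'+\lambda_k'\gamma$ on $\T_k$, with $c_k'\in\R^2$ and $\lambda_k'\in\R$. Let $\M^\perp\subset H^{1/2}$ be its orthogonal complement for $\langle U,\Phi\rangle:=\int_\T U\cdot\bar B\Phi\,ds$.

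\subsection{The second variation as an elastic energy}
A displacement $U\in H^{1/2}$ of the walls creates the incompatibility $\I^U=\sum_k\I_k^U$, where
\[
\I_k^U(\phi):=\int_{\T_k}D^2\phi(X_q)[\gamma',U]\,ds=\frac1{\lambda_k}\int_{\T_k}(\nabla\phi\circ X_q)'\cdot U\,ds .
\]
By (H2) each $\Gamma_k(q)$ is locally a Lipschitz graph. The trace theorem and the duality between $H^{-1/2}$ and $H^{1/2}$ extend the last expression to $\phi\in H^2_{\rm loc}$. So $\I^U$ is a bounded functional on $\dot H^2$. We denote by $\phi_U\in\dot H^2$ its Riesz representative.

\begin{lemma}\label{l.form}
We have $a_q(U,\Phi)=(\phi_U,\phi_\Phi)$. Moreover $\I^U=0$ if and only if $U\in\M$, and $a_q$ is coercive on $\M^\perp$.
\end{lemma}

\begin{proof}
Let $\rho_\delta$ be an even mollifier and $G_\delta:=G*\rho_\delta*\rho_\delta$. Then $|D^4G_\delta(z)|\le C_0|z|^{-2}$; for $|z|\le4\delta$ this follows by putting one derivative on the mollifier. Define $H^\delta$ and $a^\delta$ with $G_\delta$ in place of $G$. The function $H^\delta(s,\cdot)$ is a derivative along each closed curve, so its integral over each $\T_l$ vanishes. Expanding the square, only the mixed term survives. Since the Fourier transform of $D^4G$ is $\xi^{\otimes4}/P(\xi)$, we find
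\[
a^\delta(U,U)=\iint_{\T^2}D^4G_\delta(X_q(s)-X_q(s'))[\gamma'(s),U(s),\gamma'(s'),U(s')]
=\frac1{4\pi^2}\int_{\R^2}|\widehat{\rho_\delta}|^2\frac{|\widehat{\I^U}|^2}{P}\,d\xi .
\]
As $\delta\to0$ the left side tends to $a_q(U,U)$ by dominated convergence. The right side tends to the squared dual norm of $\I^U$, which is $(\phi_U,\phi_U)$. Polarisation gives the first claim.

If $U\in\M$, then $\I_k^U(\phi)$ is a combination of the integrals of $d(\nabla\phi)$ and $d(x\cdot\nabla\phi-\phi)$ along $\Gamma_k$, and so it vanishes.

Conversely let $\I^U=0$. The supports being disjoint, $\I^U_k=0$ for each $k$. Let $\nu$ be the unit normal of $\Gamma_k$ in the direction $(\gamma')^\perp$, and let $\odot$ denote the symmetrised tensor product. The equation $\I_k^U=0$ says that the measure $e:=\nu\odot U^\perp\,\Ha^1|_{\Gamma_k}$ satisfies the Saint-Venant condition $\Div\Div\cof e=0$ in $\R^2$. Hence $e$ is the symmetric gradient of a distribution $w$, and $w$ is a locally integrable function because $e$ is a measure \cite{TS}. On each side of $\Gamma_k$ the map $w$ is an infinitesimal rigid motion. Therefore $e=\nu\odot[w]\,\Ha^1|_{\Gamma_k}$, and $U^\perp=[w]$ is the restriction of an infinitesimal rigid motion $x\mapsto v+\omega x^\perp$. This means that $U\in\M$.

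Coercivity now follows from \eqref{e.garding} and the compactness of $H^{1/2}$ in $L^2$.
\end{proof}

\subsection{The elastic potential}
By Lemma \ref{l.form} the functional $\mathcal E_q(U):=\frac12a_q(U,U)+\I^U(\chi)$ is invariant under the addition of elements of $\M$. It has a unique minimiser $U_q$ in $\M^\perp$, and
\begin{equation}\label{e.EL}
a_q(U_q,\Phi)+\I^\Phi(\chi)=0\qquad\text{for all }\Phi\in H^{1/2}.
\end{equation}

\begin{proposition}\label{p.W}
We have $\W(q)=\mathcal E_q(U_q)$, and $\W$ is smooth on $\mathcal O$. Write $\I_k:=\I_k^{U_q}$ and $\psi_k:=\chi+\sum_{l\ne k}G*\I_l$. Then
\begin{equation}\label{e.dW}
\partial_{c_k}\W=\I_k(\nabla\psi_k),\qquad\lambda_k\partial_{\lambda_k}\W=\I_k\big((x-c_k)\cdot\nabla\psi_k-\psi_k\big).
\end{equation}
\end{proposition}

\begin{proof}
Put $\phi_*:=\phi_{U_q}$. Equation \eqref{e.EL} reads $\I^\Phi(\chi+\phi_*)=0$ for all $\Phi$, which means that $\phi_*$ is admissible in \eqref{e.W}. For any other admissible $\phi$ we have $(\phi_*,\phi-\phi_*)=\I^{U_q}(\phi-\phi_*)=0$. So $\phi_*$ is the minimiser, and $\W(q)=-\frac12a_q(U_q,U_q)=\mathcal E_q(U_q)$.

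In the integrals over $\T_k\times\T_l$ with $k\ne l$, again only the mixed term survives. Hence
\[
\mathcal E_q(U)=\sum_k\frac{a_k(U,U)}{2\lambda_k^2}+\sum_{k<l}\I_k^U(G*\I_l^U)+\sum_k\I^U_k(\chi),
\]
where $a_k$ is a form on $\T_k$ which does not depend on $q$. The other terms involve only smooth kernels, and $\I_k^U(G*\I_l^U)$ is symmetric in $k,l$. Thus $\mathcal E_q$, $U_q$ and $\W$ depend smoothly on $q$, and the derivatives of $\W$ are those of $\mathcal E_q(U)$ at fixed $U=U_q$. This gives the first formula in \eqref{e.dW}, and also
\[
\lambda_k\partial_{\lambda_k}\W=-\lambda_k^{-2}a_k(U_q,U_q)+\int_{\T_k}D^3\psi_k(X_q)[X_q-c_k,\gamma',U_q]\,ds .
\]
By \eqref{e.EL} with $\Phi=U_q\mathbf 1_{\T_k}$, the first term on the right equals $\I_k(\psi_k)$. We conclude by the identity $D^2\big((x-c)\cdot\nabla\psi-\psi\big)=D^2\psi+D^3\psi[x-c]$.
\end{proof}

\section{Stability of the walls}\label{s.stability}

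\subsection{Coercivity}
For sequences we use the norms
\[
\|V\|^2:=\eps\sum_i|V_i|^2,\qquad\|V\|_{1/2}^2:=\|V\|^2+\sum_k\sum_{i\ne j\in Z_k}\frac{|V_{ij}|^2}{|i-j|^2}.
\]
To a regular configuration we associate the form $a^\eps(V,\Phi):=\frac{\eps^2}2\sum_{i\ne j}H_{ij}V_{ij}\cdot\Phi_{ij}$.

\begin{lemma}\label{l.coercive}
For all regular configurations and all $V\perp\M^\eps$ we have $a^\eps(V,V)\ge c\|V\|_{1/2}^2$.
\end{lemma}

\begin{proof}
Otherwise there are $\eps\to0$, regular configurations with $q^\eps\to q\in\K$, and $V^\eps\perp\M^\eps$ such that $\|V^\eps\|_{1/2}=1$ and $\limsup a^\eps(V^\eps,V^\eps)\le0$. Lemma \ref{l.convex} gives $a^\eps(V,V)\ge c\|V\|^2_{1/2}-C\|V\|^2$, so $\liminf\|V^\eps\|>0$.

Comparing the double integral with the sum cell by cell, we see that the step functions $V^\eps$ are bounded in $H^{1/4}$. Thus a subsequence converges in $L^2$ to some $V\ne0$. By Fatou's lemma $V\in H^{1/2}$, and by (H1) $V\in\M^\perp$.

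For $\delta<r$, the pairs within distance $\delta$ of the diagonal give a nonnegative contribution to $a^\eps(V^\eps,V^\eps)$. We drop them, pass to the limit in the rest using \eqref{e.weakH}, and then let $\delta\to0$. We obtain $a_q(V,V)\le0$, which contradicts Lemma \ref{l.form}.
\end{proof}

\subsection{A priori estimates}
By (H3), $q^\eps(0)=q^0+O(\sqrt\eps)$, and on each wall
\begin{equation}\label{e.initial}
\|U(0)\|_\infty\le C,\qquad|u_{ij}(0)|\le\alpha|i-j|^{1/2}+C\sqrt\eps\,|i-j| .
\end{equation}
So if $\alpha\le\eta/2$, the initial configuration lies in the interior of the compact set of regular configurations. Let $T_\eps\in(0,T]$ be the largest time such that the solution exists and is regular on $[0,T_\eps]$.

\begin{proposition}\label{p.apriori}
There is $\alpha_0>0$, depending only on $\C$ and $B$, such that for $\alpha\le\alpha_0$ the following estimates hold on $[0,T_\eps]$, for $i,j$ in the same wall:
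\begin{gather}
\|U\|_\infty\le C,\qquad|u_{i+1}-u_i|\le\frac\eta2,\qquad|\dot q^\eps|\le\frac C{\sqrt\eps},\label{e.ap1}\\
|U_i(t)-U_j(t')|\le C\Big(\eps+\eps|i-j|+\frac{|t-t'|}\eps\Big)^{1/2},\qquad\int_{t-\eps}^t\|U\|_{1/2}^2\,dt'\le C\eps\quad(t\ge\eps).\label{e.ap2}
\end{gather}
In particular either $T_\eps=T$ or $q^\eps(T_\eps)\in\partial\K$.
\end{proposition}

\begin{proof}
We multiply \eqref{e.ode} by $\eps^{3/2}\Phi_i$ and sum. By Lemmas \ref{l.convex} and \ref{l.residual},
\begin{equation}\label{e.weak}
\sqrt\eps\,\langle\dot{\bar x},\Phi\rangle+\eps\langle\dot U,\Phi\rangle+a^\eps(U,\Phi)+\eps\sum_iD^2\chi(x_i)[\tau_i,\Phi_i]=r^\eps(\Phi),
\end{equation}
where, after a summation by parts,
\begin{equation}\label{e.r}
|r^\eps(\Phi)|\le C\sqrt\eps\sum_i|\Phi_{i+1}-\Phi_i|+C\eps^{3/2}\|\Phi\|\le C\|\Phi\|_{1/2}.
\end{equation}

\emph{Step 1: the $L^2$ bound.} Take $\Phi=U$. The first term in \eqref{e.weak} vanishes. Lemma \ref{l.coercive} and Young's inequality give
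\[
\eps\frac d{dt}\langle U,U\rangle+c\|U\|_{1/2}^2\le C .
\]
Since $\langle U,U\rangle\le C\|U\|^2_{1/2}$, this and \eqref{e.initial} imply $\|U\|\le C$ and the second bound in \eqref{e.ap2}.

\emph{Step 2: the microscopic equation.} Consider the finite quantity
\[
Y:=1+\max_{[0,T_\eps]}\Big(\|U\|_\infty+\max_k\max_{i\ne j\in Z_k}\frac{|U_{ij}|}{(\eps|i-j|)^{1/4}}\Big).
\]
Let $\Phi$ be equal on one wall to a constant unit vector or to $(m_i)$, and zero on the others. Then $|\Phi_{ij}|\le2\eps|i-j|$ on each wall, so $|a^\eps(U,\Phi)|\le CY$. Also $\langle\dot U,\Phi\rangle=0$. Hence \eqref{e.weak} gives
\begin{equation}\label{e.qdot}
\sqrt\eps\,|\dot q^\eps|\le CY .
\end{equation}
Now fix $k$ and introduce the time $s:=\int_0^t(\eps\lambda_k)^{-2}dt'$. For $i\in Z_k$ we have
\[
\dot x_i=\dot c_k+\dot\lambda_k(m_i+\eps u_i)+(\eps\lambda_k)^{-1}\partial_su_i .
\]
Multiplying \eqref{e.ode} by $\eps\lambda_k$ and using Lemmas \ref{l.convex} and \ref{l.residual}, we obtain
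\begin{equation}\label{e.micro}
B_i\partial_su_i=-\sum_{0<|j-i|\le L}A_{ij}\frac{u_i-u_j}{|i-j|^2}+g_i-g_{i-1}+h_i,
\end{equation}
where
\[
h_i=-\eps\lambda_k\Big(\sqrt\eps\sum_{j\text{ far from }i}H_{ij}U_{ij}+\frac{D^2\chi(x_i)\tau_i}{\sqrt\eps}+B_i\big(\dot c_k+\dot\lambda_k(m_i+\eps u_i)\big)+O(\eps)\Big).
\]
By \eqref{e.qdot}, $\|h\|_\infty\le C\sqrt\eps\,Y$. Moreover $\|u\|_\infty\le CY/\sqrt\eps$.

\emph{Step 3: the exponent $1/2$.} We apply Lemma \ref{l.holder} to \eqref{e.micro} with $\beta=\frac12$. Since $L$ has order $1/\eps$, \eqref{e.initial} gives $[u]_{1/2}\le CY$. In particular $|U_{ij}|\le CY(\eps|i-j|)^{1/2}$ on each wall. Averaging over arcs of length $\delta$ and using Step 1, we get
\[
\|U\|_\infty\le CY\delta^{1/2}+C\delta^{-1/2},\qquad\frac{|U_{ij}|}{(\eps|i-j|)^{1/4}}\le C\big(Y\|U\|_\infty\big)^{1/2}.
\]
For a fixed small $\delta$ these imply $Y\le\frac12Y+CY^{1/2}$, so $Y\le C$. This proves the first and third bounds in \eqref{e.ap1}. The first bound in \eqref{e.ap2} follows from $[u]_{1/2}\le C$ and \eqref{e.qdot}, because $U=\sqrt\eps\lambda_ku$.

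\emph{Step 4: the exponent $3/4$.} We now know that $L^{1/4}\|h\|_\infty+L^{-3/4}\|u\|_\infty\le C\eps^{1/4}$. By \eqref{e.initial}, $[u(0)]_{3/4}\le\alpha+C\eps^{1/4}$. Lemma \ref{l.holder} with $\beta=\frac34$ and Lemma \ref{l.residual} give
\[
|u_{i+1}-u_i|\le2[u]_{3/4}\le C_0\alpha+C\eps^{1/4}.
\]
We choose $\alpha_0\le\eta/2$ with $C_0\alpha_0\le\eta/4$, and the second bound in \eqref{e.ap1} follows.

By \eqref{e.ap1}, the only condition for regularity which can become an equality is $q^\eps\in\K$. This proves the last assertion.
\end{proof}

\section{Convergence}\label{s.convergence}

\subsection{The limit of the fluctuation}

\begin{lemma}\label{l.fluct}
Let $t_\eps\le T_\eps$, $t_\eps\to t>0$ and $q^\eps(t_\eps)\to q$. Then $U(t_\eps)\to U_q$ uniformly on $\T$.
\end{lemma}

\begin{proof}
Put $V^\eps(\sigma):=U(t_\eps+\eps\sigma)$ for $-t_\eps/\eps\le\sigma\le0$. By Proposition \ref{p.apriori} and the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly on $\T\times(-\infty,0]$ to a bounded continuous map $V$. By \eqref{e.ap2} and Fatou's lemma, $V\in L^2_{\rm loc}((-\infty,0];\M^\perp)$. By \eqref{e.ap1}, $q^\eps(t_\eps+\eps\sigma)\to q$ locally uniformly in $\sigma$.

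Let $\Phi\in\M^\perp$ be Lipschitz. Sample it on the cells and project the result onto the orthogonal complement of $\M^\eps$. This gives $\Phi^\eps\to\Phi$ uniformly, with $|\Phi^\eps_{i+1}-\Phi^\eps_i|\le C\eps$. We use $\Phi^\eps$ in \eqref{e.weak}. The first term vanishes, and $r^\eps(\Phi^\eps)=O(\sqrt\eps)$ by \eqref{e.r}. By \eqref{e.ap2}, the pairs within distance $\delta$ of the diagonal contribute $O(\sqrt\delta)$ to $a^\eps(V^\eps,\Phi^\eps)$. For the other pairs we use \eqref{e.weakH}. In the limit, by \eqref{e.EL},
\[
\frac d{d\sigma}\langle V,\Phi\rangle=-a_q(V,\Phi)-\I^\Phi(\chi)=-a_q(V-U_q,\Phi).
\]
By density this holds for all $\Phi\in\M^\perp$. The energy identity for linear parabolic equations and Lemma \ref{l.form} show that $W:=V-U_q$ satisfies
\[
\frac d{d\sigma}\langle W,W\rangle=-2a_q(W,W)\le-c\langle W,W\rangle\qquad\text{on }(-\infty,0).
\]
Since $W$ is bounded, it is zero. Thus $V(0)=U_q$ for every subsequence.
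\end{proof}

\subsection{Proof of Theorem \ref{t.main} and Corollary \ref{c.main}}
The smoothness of $\F$ was proved in Proposition \ref{p.W}. Given $T<T_*$, we take for $\K$ a compact neighbourhood of $q([0,T])$ in $\mathcal O$.

The applied stress and the other walls exert on $i\in Z_k$ the force $-\eps^{-1/2}D^2\psi_k^\eps(x_i)\tau_i$, where
\[
\psi_k^\eps(x):=\chi(x)-\sqrt\eps\sum_{j\notin Z_k}\nabla G(x-x_j)\cdot\tau_j .
\]
The forces inside a wall have zero sum. Their virial is known exactly: by \eqref{e.euler} and $\sum_{Z_k}\tau_i=0$,
\[
\eps\sum_{i\ne j\in Z_k}x_i\cdot f_{ij}(x_{ij})=\frac\eps2\sum_{i\ne j\in Z_k}\tau_i\cdot K\tau_j=-\frac{\kappa_k^\eps}2 .
\]
Let $M_k^\eps:=\eps\sum_{Z_k}B_i$ and $J_k^\eps:=\eps\sum_{Z_k}m_i\cdot B_im_i$, which converge to $M_k$ and $J_k$. We sum \eqref{e.ode} over $Z_k$ with the weights $\eps$ and $\eps(x_i-c_k^\eps)$. Using the orthogonality in \eqref{e.split}, we find
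\begin{align}
M_k^\eps\dot c_k^\eps&=-\sqrt\eps\sum_{i\in Z_k}D^2\psi^\eps_k(x_i)\tau_i,\label{e.bal1}\\
\frac12\frac d{dt}\Big(J_k^\eps(\lambda_k^\eps)^2+\eps^2\sum_{i\in Z_k}U_i\cdot B_iU_i\Big)&=-\frac{\kappa_k^\eps}2-\sqrt\eps\sum_{i\in Z_k}D^2\psi^\eps_k(x_i)[\tau_i,x_i-c_k^\eps].\label{e.bal2}
\end{align}

Apply \eqref{e.mid2} on the walls $l\neq k$ to $G(x-\cdot)$ and its derivatives. It shows that $\psi_k^\eps$ is bounded in $C^4$ near the $k$-th wall, uniformly on $[0,T_\eps]$. The sums on the right of \eqref{e.bal1} and \eqref{e.bal2} are also of the form \eqref{e.mid2}, with $\phi$ a component of $\nabla\psi_k^\eps$ and with $\phi=(x-c_k^\eps)\cdot\nabla\psi_k^\eps-\psi_k^\eps$ respectively. So both right-hand sides are bounded. The term in $U$ under the derivative in \eqref{e.bal2} is $O(\eps)$. Hence $q^\eps$, extended as a constant after $T_\eps$, is within $O(\eps)$ of a uniformly Lipschitz family. Along a subsequence $T_\eps\to T'$ and $q^\eps\to\tilde q$ uniformly, with $\tilde q(0)=q^0$.

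Let $0<t<T'$. By Lemma \ref{l.fluct}, $U(t)\to U_{\tilde q(t)}$ uniformly. Therefore the right side of \eqref{e.mid2} tends to $\I_k(\phi)$, and $\psi_k^\eps\to\psi_k$ in $C^3$ near $\Gamma_k$, in the notation of Proposition \ref{p.W}. We pass to the limit in the integrated forms of \eqref{e.bal1} and \eqref{e.bal2} by dominated convergence. By \eqref{e.dW} the components of $\tilde q$ satisfy
\[
M_k\dot c_k=-\partial_{c_k}\W,\qquad J_k\lambda_k\dot\lambda_k=-\frac{\kappa_k}2-\lambda_k\partial_{\lambda_k}\W\qquad\text{on }(0,T').
\]
This is \eqref{e.limit}, so $\tilde q=q$ on $[0,T']$. Thus $q^\eps(T_\eps)\to q(T')$, which is an interior point of $\K$. By Proposition \ref{p.apriori}, $T_\eps=T$ for small $\eps$. The argument applies to every subsequence, so the whole sequence converges. The bounds \eqref{e.conclusion} follow from \eqref{e.ap1}. This proves Theorem \ref{t.main}.

If $\chi=0$ then $\W=0$, and Corollary \ref{c.main} i) follows by integrating \eqref{e.limit}. If $n=1$ and $D^2\chi$ is constant, the substitution $\phi\mapsto\lambda^2\phi((\cdot-c)/\lambda)$ in \eqref{e.W} shows that $\W(c,\lambda)=\lambda^2\W(0,1)$. If $D^2\chi\ne0$, then $\nabla\chi$ is not constant on a Jordan curve, so $w:=-\W(0,1)>0$. Equation \eqref{e.limit} becomes $\dot c=0$ and $J\frac d{dt}\lambda^2=4w\lambda^2-\kappa$, which gives ii).\qed

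\subsection{Proof of Proposition \ref{p.general}}
The decomposition \eqref{e.split} and the identities \eqref{e.bal1}, \eqref{e.bal2} do not use (H2). Here they say that $c^\eps$ is constant and
\begin{equation}\label{e.virial}
\frac d{dt}\langle x-c^\eps,x-c^\eps\rangle=-\kappa^\eps .
\end{equation}
The energy $E^\eps:=-\frac{\eps^2}2\sum_{i\ne j}D^2G(x_{ij})[\tau_i,\tau_j]$ does not increase along \eqref{e.ode}.

Let $t_\eps\to t$ in $[0,T]$. By \eqref{e.file}, a subsequence of $x(t_\eps)$ converges uniformly to a bi-Lipschitz curve $X$. Let $\varrho$ be the image under $X$ of the measure $\gamma'\,ds$, which has total mass zero. The singularity of $D^2G$ is logarithmic, so by \eqref{e.file} the pairs close to the diagonal are negligible. Mollifying as in Lemma \ref{l.form}, we get
\[
E^\eps(t_\eps)\to-\frac12\iint_{\T^2}D^2G(X(s)-X(s'))[\gamma'(s),\gamma'(s')]=\frac1{8\pi^2}\int_{\R^2}\frac{|\xi\cdot\hat\varrho(\xi)|^2}{P(\xi)}\,d\xi .
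\]
For $X=X_{q^0}$ this is zero, so $E^\eps(0)\to0$. By monotonicity, $\Div\varrho=0$ for every limit $X$.

Thus $\varrho^\perp$ is the gradient of a $BV_{\rm loc}$ function which is constant on each side of the Jordan curve $X(\T)$. By Green's formula $\gamma'$ is a constant multiple of $X'$. Hence $X=c^0+\lambda\gamma$, with $\lambda=\lim\lambda^\eps(t_\eps)\ne0$. Since the times $t_\eps$ were arbitrary, the continuous function $\lambda^\eps$ has no zero in $[0,T]$ for small $\eps$, and so $\lambda>0$. Finally \eqref{e.virial} gives $J\lambda^2=J(\lambda^0)^2-\kappa t$. The limit is therefore unique, and the convergence is uniform.\qed

\appendix

\section{A H\"older estimate}

For $u:\Z\times[0,S]\to\R^2$ and $\beta\in(0,1)$ let
\[
[u]_\beta:=\sup\frac{|u_i(s)-u_j(s')|}{(1+|i-j|+|s-s'|)^\beta},\qquad[u(0)]_\beta:=\sup_{i\ne j}\frac{|u_i(0)-u_j(0)|}{|i-j|^\beta}.
\]

\begin{lemma}\label{l.holder}
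For every $\beta\in(0,1)$ there are $\delta_0,C_\beta>0$, depending only on $\beta$, $K$ and $B$, with the following property. Let $L\ge1$ and $S>0$, and let $u$ be a bounded solution of \eqref{e.micro} on $\Z\times[0,S]$, of class $C^1$ in time. Assume that $g_i$ and $B_i$ are independent of time, with $B_i$ in the range of $B$. Assume also that for $0<|i-j|\le L$
\[
A_{ij}(s)=A_{ji}(s),\qquad|A_{ij}(s)-K|\le\delta_0,\qquad|B_i-B_j|\le\delta_0,\qquad|g_i-g_j|\le\omega .
\]
Then
\begin{equation}\label{e.holder}
[u]_\beta\le C_\beta\Big([u(0)]_\beta+\omega+L^{1-\beta}\|h\|_\infty+L^{-\beta}\|u\|_\infty\Big).
\end{equation}
\end{lemma}

\begin{proof}
We argue by contradiction, following the method of \cite{Simon}. If the claim fails, there is a sequence of solutions with $\delta_0\to0$ and $[u]_\beta=1$, for which the four terms on the right of \eqref{e.holder} tend to zero.

\emph{Step 1: rescaling.} After a shift of the index, we find $j$ and $s'\le s$ with
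\[
|u_0(s)-u_j(s')|\ge\tfrac12\rho^\beta,\qquad\rho:=1+|j|+s-s' .
\]
Since $\rho^\beta\le4\|u\|_\infty$, we have $L/\rho\to\infty$. For $y\in\rho^{-1}\Z$ and $-s/\rho\le t\le0$ put
\[
v(y,t):=\rho^{-\beta}\big(u_{\rho y}(s+\rho t)-u_0(s)\big).
\]
Then $v(0,0)=0$, we have $|v|\ge\frac12$ at a point with $|y|+|t|\le1$, and
\begin{equation}\label{e.v}
|v(y,t)-v(y',t')|\le(\rho^{-1}+|y-y'|+|t-t'|)^\beta .
\end{equation}
Along a subsequence $\rho^{-1}\to d\in[0,1]$, $s/\rho\to t_*\in[0,\infty]$ and $B_0\to B_*$. Let $\mathbb G=\R$ with Lebesgue measure if $d=0$, and $\mathbb G=d\Z$ with $d$ times the counting measure if $d>0$. In the second case the equation bounds $\partial_tv$, because $\sum_{l\geq1} l^{\beta-2}<\infty$.

In both cases the Arzel\`a--Ascoli theorem gives a continuous locally uniform limit $v_*$, defined for $y\in\mathbb G$ and real $t\in[-t_*,0]$. It vanishes at the origin, is not identically zero, and satisfies $|v_*|\le(1+|y|+|t|)^\beta$. If $t_*<\infty$, then $v_*(\cdot,-t_*)$ is constant, since $[u(0)]_\beta\to0$.

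\emph{Step 2: the limit equation.} Test the rescaled equation with $\varphi\in C_c^\infty(\R)$ and integrate between two times. On the support of $\varphi$ the coefficients $B_i$ converge uniformly to $B_*$. The term with $h$ is $O(\rho^{1-\beta}\|h\|_\infty)$. After subtracting $g_0$ and summing by parts, the term with $g$ is $O(\omega)$. Both tend to zero. By symmetry, the remaining term is the time integral of
\[
-\frac1{2\rho^2}\sum_{0<|y-y'|\le L/\rho}A_{\rho y,\rho y'}\,\frac{(v(y)-v(y'))(\varphi(y)-\varphi(y'))}{|y-y'|^2}.
\]
The summand vanishes unless $y$ or $y'$ lies in the support of $\varphi$. By \eqref{e.v} it is bounded by $C|y-y'|^{\beta-2}\min\{1,|y-y'|\}$, which is integrable in $y-y'$. So we can pass to the limit, and obtain in the weak sense
\[
B_*\partial_tv_*=-K\Lambda v_*,\qquad\Lambda\varphi(y):=\mathrm{p.v.}\int_{\mathbb G\setminus\{y\}}\frac{\varphi(y)-\varphi(y')}{|y-y'|^2}\,dy' .
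\]
The same bound allows rapidly decreasing test functions.

\emph{Step 3: Liouville property.} The matrix $B_*^{-1}K$ is diagonalisable with positive eigenvalues. In a basis of eigenvectors, each component $w$ of $v_*$ solves $\partial_tw=-a\Lambda w$ for some $a>0$. The symbol of $\Lambda$ is $\pi|\xi|-d\xi^2/2$ for $|\xi|\le\pi/d$. It is smooth and positive away from the origin of the dual group of $\mathbb G$.

Let $\varphi$ have a smooth Fourier transform with compact support away from the origin. For $t_1\le t_2$ we have
\[
\int_{\mathbb G}w(t_2)\,\varphi=\int_{\mathbb G}w(t_1)\,e^{-a(t_2-t_1)\Lambda}\varphi .
\]
If $t_*<\infty$, the right side is zero for $t_1=-t_*$, because $w(t_1)$ is constant. If $t_*=\infty$, it tends to zero as $t_1\to-\infty$, because $w$ grows polynomially and the test function decays exponentially in every Schwartz seminorm.

Hence the spectrum of $w(t_2)$ is contained in $\{0\}$. So $w(t_2)$ is a polynomial, and by sublinear growth it is constant. By the equation this constant does not depend on time. Thus $v_*=0$, a contradiction.
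\end{proof}

\begin{thebibliography}{99}

\bibitem{CT} J.~W. Cahn and J.~E. Taylor, \emph{A unified approach to motion of grain boundaries, relative tangential translation along grain boundaries, and grain rotation}, Acta Mater. 52 (2004), 4887--4898.

\bibitem{FPP} S. Fanzon, M. Palombaro and M. Ponsiglione, \emph{Derivation of linearized polycrystals from a two-dimensional system of edge dislocations}, SIAM J. Math. Anal. 51 (2019), 3956--3981.

\bibitem{FIM} N. Forcadel, C. Imbert and R. Monneau, \emph{Homogenization of some particle systems with two-body interactions and of the dislocation dynamics}, Discrete Contin. Dyn. Syst. 23 (2009), 785--826.

\bibitem{FGS} M. Fortuna, A. Garroni and E. Spadaro, \emph{On the Read--Shockley energy for grain boundaries in 2D polycrystals}, Comm. Pure Appl. Math. 78 (2025), 1411--1459; arXiv:2306.07742.

\bibitem{GvMPS} A. Garroni, P. van Meurs, M.~A. Peletier and L. Scardia, \emph{Convergence and non-convergence of many-particle evolutions with multiple signs}, Arch. Ration. Mech. Anal. 235 (2020), 3--49.

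\bibitem{GT} P.~J. Grabner and F. Theil, \emph{Leading order asymptotics for non-local energies and the Read--Shockley law}, arXiv:2509.12041.

\bibitem{Grayson} M.~A. Grayson, \emph{The heat equation shrinks embedded plane curves to round points}, J. Differential Geom. 26 (1987), 285--314.

\bibitem{John} F. John, \emph{Plane Waves and Spherical Means Applied to Partial Differential Equations}, Interscience, 1955.

\bibitem{LL} G. Lauteri and S. Luckhaus, \emph{An energy estimate for dislocation configurations and the emergence of Cosserat-type structures in metal plasticity}, arXiv:1608.06155.

\bibitem{vMM} P. van Meurs and A. Muntean, \emph{Upscaling of the dynamics of dislocation walls}, arXiv:1411.0870.

\bibitem{MPS} M.~G. Mora, M.~A. Peletier and L. Scardia, \emph{Convergence of interaction-driven evolutions of dislocations with Wasserstein dissipation and slip-plane confinement}, SIAM J. Math. Anal. 49 (2017), 4149--4205.

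\bibitem{MMZZ} P. Moretti, M.-C. Miguel, M. Zaiser and S. Zapperi, \emph{Depinning transition of dislocation assemblies: pileups and low-angle grain boundaries}, Phys. Rev. B 69 (2004), 214103.

\bibitem{Mullins} W.~W. Mullins, \emph{Two-dimensional motion of idealized grain boundaries}, J. Appl. Phys. 27 (1956), 900--904.

\bibitem{OR} F. Otto and M.~G. Reznikoff, \emph{Slow motion of gradient flows}, J. Differential Equations 237 (2007), 372--420.

\bibitem{RS} W.~T. Read and W. Shockley, \emph{Dislocation models of crystal grain boundaries}, Phys. Rev. 78 (1950), 275--289.

\bibitem{ST} L. Scardia and E.~G. Tolotti, \emph{Read--Shockley formula for a general Bravais lattice in two dimensions}, J. Elasticity 158 (2026), no.~52.

\bibitem{Simon} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997), 391--403.

\bibitem{SC} S.~G. Srinivasan and J.~W. Cahn, \emph{Challenging some free-energy reduction criteria for grain growth}, in Science and Technology of Interfaces, TMS, 2002, 3--14.

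\bibitem{TC} J.~E. Taylor and J.~W. Cahn, \emph{Shape accommodation of a rotating embedded crystal via a new variational formulation}, Interfaces Free Bound. 9 (2007), 493--512.

\bibitem{TS} R. Temam and G. Strang, \emph{Functions of bounded deformation}, Arch. Ration. Mech. Anal. 75 (1980), 7--21.

\bibitem{ZX1} L. Zhang and Y. Xiang, \emph{Motion of grain boundaries incorporating dislocation structure}, J. Mech. Phys. Solids 117 (2018), 157--178; arXiv:1710.01856.

\bibitem{ZX2} L. Zhang and Y. Xiang, \emph{A new formulation of coupling and sliding motions of grain boundaries based on dislocation structure}, SIAM J. Appl. Math. 80 (2020), 2365--2387; arXiv:2001.02082.

\bibitem{ZhuX} X. Zhu and Y. Xiang, \emph{Continuum framework for dislocation structure, energy and dynamics of dislocation arrays and low angle grain boundaries}, J. Mech. Phys. Solids 69 (2014), 175--194.

\end{thebibliography}

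\end{document}
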